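\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{claim}{Claim}
\newenvironment{inproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\Diamond$}}{\end{proof}}
\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\FF}{\mathcal{F}}

\title{Edge-partitioning graphs into trees:\\ constant edge-connectivity suffices for most trees}
\author{Claude}
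\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $\varepsilon>0$ there is a constant $k$ with the following property. For every $m$ and for all but an $\varepsilon$-fraction of the labelled trees $T$ with $m$ edges, every $k$-edge-connected graph of large minimum degree whose size is divisible by $m$ can be edge-partitioned into copies of $T$. For an arbitrary tree, we show that edge-connectivity proportional to the product of its maximum degree and its pathwidth is enough, and that this bound is tight. This determines which classes of trees closed under topological minors need only bounded edge-connectivity, and it implies a conjecture of Klimo\v{s}ov\'a and Thomass\'e.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and simple, while multigraphs may have loops and parallel edges. A loop contributes two to the degree, and a multigraph with one vertex is $k$-edge-connected for every $k$. The \emph{size} of a graph is its number of edges, and logarithms are to base two. For a tree $T$, a \emph{$T$-decomposition} of a graph $G$ is a partition of $E(G)$ into edge sets of copies of $T$.

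The following theorem was conjectured by Bar\'at and Thomassen~\cite{BT} and proved by Bensmail, Harutyunyan, Le, Merker and Thomass\'e~\cite{BHLMT}.

\begin{theorem}[\cite{BHLMT}]\label{thm:BT}
For every tree $T$ with $m$ edges there is $k_T$ such that all $k_T$-edge-connected graphs of size divisible by $m$ have a $T$-decomposition.
\end{theorem}

High edge-connectivity excludes small cuts, but it also forces high degrees. To separate the two effects, let $\kappa(T)$ be the least $k$ for which there exists $d$ such that every $k$-edge-connected graph with minimum degree at least $d$ and size divisible by $m$ has a $T$-decomposition.

Bensmail, Harutyunyan, Le and Thomass\'e~\cite{BHLT} showed that $\kappa(T)\le 24$ when $T$ is a path, and conjectured that $\kappa(T)$ is bounded in terms of the maximum degree of $T$. Klimo\v{s}ov\'a and Thomass\'e lowered $24$ to the optimal value $3$ in~\cite{KTpaths}. They also refuted the conjecture, using complete binary trees~\cite{KTforests}, and proposed a replacement.

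\begin{conjecture}[\cite{KTpaths}]\label{conj:leaves}
The value $\kappa(T)$ is bounded by a function of the number of leaves of $T$.
\end{conjecture}

For general trees, Hasanvand~\cite{Has} proved that $\kappa(T)=O(m)$, with minimum degree $2^{O(m)}$. A typical tree has linearly many leaves, so Conjecture~\ref{conj:leaves} predicts no better bound for it. Our first result is that a typical tree nevertheless behaves like a path.

\begin{theorem}\label{thm:random}
For every $\varepsilon>0$ there is $k$ such that for every $m$, all but at most an $\varepsilon$-fraction of the trees $T$ with vertex set $\{0,\dots,m\}$ satisfy $\kappa(T)\le k$.
\end{theorem}

Our second result holds for all trees. It shows that the conjecture from~\cite{BHLT} becomes true when the pathwidth $\pw(T)$ is taken into account.

\begin{theorem}\label{thm:pw}
There is a constant $C$ such that every tree $T$ with maximum degree $\Delta\ge2$ and $\ell$ leaves satisfies
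\[\kappa(T)\le C\Delta\cdot\min\{\pw(T),\ \log(2\ell/\Delta)\}.\]
\end{theorem}

As $\Delta\log(2\ell/\Delta)\le2\ell$, Conjecture~\ref{conj:leaves} is a special case. In both theorems, minimum degree $O(m^9)$ is sufficient, so one can also take $k_T=O(m^9)$ in Theorem~\ref{thm:BT}. Apart from the value of $C$, neither bound in Theorem~\ref{thm:pw} can be improved.

\begin{theorem}\label{thm:lower}
For all $\Delta\ge3$ and $h\ge4$ there is a tree $T$ with maximum degree $\Delta$, pathwidth at most $h$ and at most $\Delta2^h$ leaves such that $\kappa(T)\ge\Delta(h-3)/45$. Moreover, $\kappa(K_{1,\Delta})\ge\Delta-1$.
\end{theorem}

Paths, trees of bounded degree and trees with a bounded number of leaves all form classes closed under topological minors. For such classes we obtain a complete answer.

\begin{corollary}\label{cor:classes}
Let $\mathcal T$ be a class of trees which contains every tree that is a topological minor of one of its members. Then $\kappa$ is bounded on $\mathcal T$ if and only if both the maximum degree and the pathwidth are bounded on $\mathcal T$.
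\end{corollary}

We now describe the proof. Following Merker~\cite{Merker} and~\cite{BHLMT}, we first decide which edge of $T$ is represented by each edge of $G$, and only then assemble the copies. If the minimum degree is large, such a labelling can be found as soon as one congruence modulo $m$ is satisfied at each vertex. To show this, we cut off highly connected parts one by one, as in~\cite{KTpaths}. What remains is a flow problem modulo $m$, in which the permitted values are the sizes of the branches of $T$.

The main difficulty is that these values form a sparse and irregular set. We route a real flow, round it to permitted values, and route the rounding error again. For this to converge, the edges must be divided into classes which have about the same share of every cut. We construct such classes on a sequence of minors, using the solution of the Kadison--Singer problem. For Theorem~\ref{thm:pw}, each round uses new classes, and the pathwidth bounds the number of rounds. For Theorem~\ref{thm:random}, the number of rounds is unbounded. However, the branch sizes of a random tree contain a discrete Cantor set, and this lets us use the same edges in every round.

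A second difficulty is that the branches chosen at a vertex of $G$ must fit together into whole trees. We ensure this by collecting most of the relevant edges at each vertex into \emph{bundles}, each of which is consistent on its own.

The proof uses neither Theorem~\ref{thm:BT} nor Thomassen's weak $3$-flow theorem~\cite{Tho}. An argument avoiding the latter was asked for in~\cite{KTpaths}.

Labellings are introduced in Section~\ref{sec:labellings}, and the known results we need are collected in Section~\ref{sec:tools}. We construct the classes in Section~\ref{sec:bundles} and solve the flow problem in Section~\ref{sec:flexible}. The key lemma on completing a labelling is proved in Section~\ref{sec:key}, and the theorems are derived in Section~\ref{sec:final}. From now on, $T$ is a tree with $m\ge2$ edges, rooted at a leaf $r_0$. Congruences are modulo $m$ unless another modulus is given.

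\section{Labellings}\label{sec:labellings}

A \emph{dart} is an ordered pair $\alpha=(s,t)$ with $st\in E(T)$, and its \emph{reverse} is $\bar\alpha=(t,s)$. The \emph{weight} $b(s,t)$ is the number of vertices in the component of $T-st$ containing $t$. Thus
\begin{equation}\label{eq:reverse}
b(\alpha)+b(\bar\alpha)=m+1\equiv1.
\end{equation}
The \emph{fan} of a vertex $s$ of $T$ is the set of all darts $(s,t)$. Every fan has total weight $m$. The fan of $r_0$ consists of a single dart $\omega$, which we call the \emph{null dart}. We have $b(\omega)\equiv0$ and $b(\bar\omega)=1$.

Let $\Sigma$ be a multiset of darts, and let $b(\Sigma)$ be its total weight. We call $\Sigma$ \emph{closed} if it can be partitioned into fans, in which case $b(\Sigma)\equiv0$. The \emph{defect} $\df\Sigma$ is the least number of darts whose removal makes $\Sigma$ closed. We call $\Sigma$ \emph{rich} if it is closed and contains every dart at least $M:=10^5m^7$ times.

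To \emph{label} an edge of a multigraph means to assign mutually reverse darts to its two half-edges. We write $\Lambda(v)$ for the multiset of darts which a labelling $\Lambda$ assigns to the half-edges at $v$. A $T$-decomposition gives a labelling in which every $\Lambda(v)$ is closed: if an edge $vw$ represents $st$, with $v$ representing $s$, its half-edge at $v$ gets $(s,t)$.

The next lemma is a partial converse. For bipartite graphs, and with an exponential value in place of $M$, a statement of this kind is the main step of~\cite{BHLMT}.

\begin{lemma}\label{lem:inject}
If a graph $G$ has a labelling $\Lambda$ such that every $\Lambda(v)$ is rich, then $G$ has a $T$-decomposition.
\end{lemma}

\begin{proof}
A \emph{cell} of \emph{type} $s$ and \emph{size} $n$ is a set of half-edges at one vertex whose labels form $n$ copies of the fan of $s$. Partition all half-edges into cells $x$ with sizes $n_x\in[M,2M)$. Let $T_0\subset\dots\subset T_m=T$ be subtrees such that $T_i$ has $i$ edges. A \emph{copy} of $T_i$ consists of a cell of type $s$ for each $s\in V(T_i)$, these cells being at distinct vertices of $G$, together with an edge labelled by $(s,t)$ and $(t,s)$ between the corresponding cells for each $st\in E(T_i)$.

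Let $\eta=1/(16m^3)$ and $\theta=m^2\eta$. We construct multisets $\FF_i$ of copies of $T_i$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Each cell $y$ with type in $T_i$ is in exactly $n_y$ copies, and each edge labelled by darts of $T_i$ is in exactly one.
\item For each such cell $y$, each $t'\in V(T_i)$ other than the type of $y$ and each $w\in V(G)$, at most $i\eta n_y$ of the copies containing $y$ place $t'$ at $w$.
\end{enumerate}
The case $i=0$ is trivial, and $\FF_m$ is a $T$-decomposition.

Suppose that $\FF_i$ is given and that $T_{i+1}$ arises by attaching $t$ to $s$. For a cell $x$ of type $s$ and size $n$, form a bipartite graph between the $n$ copies containing $x$ and the $n$ edges labelled $(s,t)$ in $x$. A copy and an edge are adjacent if the copy avoids the other end of the edge. As $G$ is simple, a copy has at most $m\le\theta n$ non-neighbours. By (b), an edge has at most $\theta n$ non-neighbours.

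\begin{claim}
This bipartite graph has a $j$-regular spanning subgraph, where $j=\lfloor(1-2\theta)n\rfloor$.
\end{claim}
\begin{inproof}
By the max-flow min-cut theorem, it is enough that any two sets on opposite sides, of sizes $a\le c$ with $a+c>n$, are joined by at least $j(a+c-n)$ edges. They are joined by at least $a(c-\theta n)$ edges. The expression $a(c-\theta n)-(1-2\theta)n(a+c-n)$ is linear in $a$ and is non-negative for $a=n-c$. For $a=c$ it equals $(n-c)^2-3\theta n(n-c)+\theta n^2$, which is non-negative because $\theta\le4/9$.
\end{inproof}

Decompose this subgraph into $j$ perfect matchings and choose one of them uniformly at random, independently for each $x$. Any given pair is matched with probability at most $1/j\le(1+4\theta)/n$. Extending every copy by its matched edge gives a multiset $\FF_{i+1}$ satisfying (a).

There are two kinds of new conditions in (b). First, let the type of $y$ be in $T_i$ and let $t'=t$. Each cell $x$ sends at most one copy to $w$. So the number to be bounded is a sum of at most $n_y$ independent indicator variables, with mean at most $2n_y/M\le\eta n_y/4$. Second, let $y$ have type $t$. Its $n_y$ edges labelled $(t,s)$ lead to distinct vertices. If $t'=s$, the number is therefore at most one. Otherwise, it is a sum of $n_y$ independent indicator variables, with mean at most $(1+4\theta)i\eta n_y\le(i+1/4)\eta n_y$. In all cases, Hoeffding's inequality shows that the condition fails with probability at most $e^{-\eta^2M}$.

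For a fixed $y$, at most $4mM^2$ pairs $(t',w)$ can fail. The event that one of them does depends on the choices in at most $2M$ cells, and each choice affects at most $4mM$ such events. Since $e\cdot4mM^2e^{-\eta^2M}\cdot8mM^2\le1$, the Lov\'asz Local Lemma (see~\cite{AS}) gives an outcome satisfying (b).
\end{proof}

\section{Tools}\label{sec:tools}

We use the following standard facts freely; see~\cite{Sch} for background. A $2k$-edge-connected multigraph has $k$ edge-disjoint spanning trees (Nash-Williams and Tutte), and the edges of a maximum cut in it form a $k$-edge-connected spanning subgraph. A spanning tree contains a subgraph with any prescribed even set of odd-degree vertices. Consequently, the union of two edge-disjoint spanning trees contains a spanning closed trail (Jaeger). Every multigraph has a \emph{balanced} orientation, in which the indegree and the outdegree of each vertex differ by at most one. Every bipartite multigraph has an \emph{equitable} edge-colouring with $q$ colours, in which each colour appears $\lfloor\deg v/q\rfloor$ or $\lceil\deg v/q\rceil$ times at each vertex $v$ (de Werra).

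Variants of the next lemma are well known, see for instance~\cite{Has,KTforests}.

\begin{lemma}\label{lem:sparse}
If a multigraph $H$ has $pq$ edge-disjoint spanning trees, then it has $p$ edge-disjoint spanning trees whose union has degree at most $\deg_Hv/q+2pq$ at every vertex $v$.
\end{lemma}

\begin{proof}
Orient each of the $pq$ trees towards a root. On their edges consider two matroids: the union of $p$ copies of the graphic matroid, and the partition matroid allowing $\lceil\deg_Hv/q\rceil$ edges to enter each $v$. The constant vector $1/q$ lies in both matroid polytopes. By Edmonds' matroid intersection theorem, there is a common independent set with $p(|V(H)|-1)$ edges. It is a union of $p$ edge-disjoint spanning trees, and its outdegrees are at most $pq$.
\end{proof}

A \emph{flow} in an oriented multigraph is any real function $\phi$ on the edges. Its \emph{boundary} $\partial\phi(v)$ is the inflow minus the outflow at $v$. For a vector $\zeta$ on the vertices, we write $\zeta(S)=\sum_{v\in S}\zeta(v)$. By the max-flow min-cut theorem, a vector $\zeta$ with sum zero is the boundary of a flow with $|\phi|\le a$ if and only if, for every $S$, the value $|\zeta(S)|$ is at most $a$ times the number of edges with exactly one end in $S$. We also use \emph{integrality}: if $\partial\phi$ is an integer vector, then each value of $\phi$ can be replaced by its floor or its ceiling so that the boundary is preserved.

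We write $A\preceq A'$ if $A'-A$ is positive semidefinite, $A^+$ for the pseudoinverse and $A\oplus A'$ for a block diagonal matrix. The following theorem was proved by Marcus, Spielman and Srivastava~\cite{MSS} for matrices of rank one. The extension to arbitrary rank is due to Cohen, Br\"and\'en and Bownik; see~\cite[Theorem 6.1]{Bra} and~\cite[Theorem 1.1]{Bow}.

\begin{theorem}\label{thm:MSS}
Let $X_1,\dots,X_n$ be independent random positive semidefinite matrices, each taking finitely many values. If $\sum_i\EE X_i\preceq I$ and $\EE\tr X_i\le\varepsilon$ for all $i$, then $\sum_iX_i\preceq(1+\sqrt\varepsilon)^2I$ with positive probability.
\end{theorem}

\begin{corollary}\label{cor:MSS}
If instead $\sum_i\EE X_i\preceq\lambda I$ and $\EE\tr X_i\le\delta$ for all $i$, where $0<\delta\le\lambda$, then some outcome satisfies $\sum_iX_i\preceq\sum_i\EE X_i+3\sqrt{\lambda\delta}\,I$.
\end{corollary}

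\begin{proof}
Write $\lambda I-\sum_i\EE X_i$ as a sum of constant positive semidefinite matrices of trace at most $\delta$. Add them to the list, divide all matrices by $\lambda$, and apply Theorem~\ref{thm:MSS}.
\end{proof}

\section{Bundle graphs}\label{sec:bundles}

Let $N\ge2$ be a power of two and let $\rho=10^{10}N$. An \emph{$N$-bundle graph} consists of an oriented loopless multigraph on a set $V$, whose edges are called \emph{ordinary}, and a multiset of \emph{bundles}, each of which is a set of $4N$ vertices. An incidence of a bundle with a vertex is a \emph{pin}. For $U\subseteq V$, let $e(U)$ be the number of ordinary edges inside $U$, and let
\[f(U)=e(U)+\sum_{\gamma}\max\{|\gamma\cap U|-3N,\,0\},\]
where the sum is over all bundles. The bundle graph is \emph{strong} if
\[f(V)-\sum_{P\in\PP}f(P)\ge\rho|\PP|\]
for every partition $\PP$ of $V$ with at least two parts.

A \emph{hierarchy} is a sequence of partitions of $V$ which starts with the singletons, ends with $\{V\}$, and in each step merges a family $\UU$ of at least two parts into one. We call $\UU$ a \emph{piece} and its members \emph{nodes}. Any two distinct vertices lie in two different nodes of exactly one piece. For a bundle $\gamma$, let $\UU_\gamma$ be the first piece whose union contains more than $3N$ pins of $\gamma$. These pins form the \emph{core} $Z_\gamma$.

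A \emph{system of links} consists of all ordinary edges and, for each bundle, of some pairwise disjoint ordered pairs of its pins. Every pin outside the core is the head of an \emph{outer} link, whose tail is in the core. The remaining pairs lie in the core and are called \emph{inner} links. Core pins which are in no link are \emph{spare}. An ordinary edge or an outer link \emph{belongs} to the piece in which its ends lie in different nodes. An inner link of $\gamma$ belongs to $\UU_\gamma$. In this way the links of a piece form an oriented multigraph on its nodes, possibly with loops. Note that for an outer link, the node containing the tail contains the whole core.

All matrices below are indexed by the set of all nodes. The Laplacian of an edge between nodes $P$ and $P'$ is $(1_P-1_{P'})(1_P-1_{P'})^{\mathsf T}$. We write $L_e$ for the Laplacian of a link $e$. For pins $x,y\in Z_\gamma$, we write $L_{xy}$ for the Laplacian of an edge between their nodes in $\UU_\gamma$. If $e$ is an inner link of $\gamma$ with tail $y$, we let
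\[A_e=\frac1{|Z_\gamma|}\sum_{x\in Z_\gamma}L_{xy},\]
and we let $A_e=0$ for all other links.

The next lemma adapts three known ideas to bundles. Mild expansion forces small effective resistance~\cite{AALO}. Small resistances allow repeated halving by Theorem~\ref{thm:MSS}, which Harvey and Olver~\cite{HO} used to find thin trees. Finally, the halving can separate prescribed pairs~\cite{Bow}. Hierarchies of this kind also appear in the work of Anari and Oveis Gharan~\cite{AO}.

\begin{lemma}\label{lem:split}
Every strong $N$-bundle graph has a hierarchy, a system of links and a partition of the links into \emph{classes} $E_1,\dots,E_N$ such that the following holds for the Laplacian $L$ of some weighted graph whose components are the pieces.
\begin{enumerate}[label=(\alph*)]
\item Each bundle has at least $N$ spare pins, and at most two links in each class.
\item $\frac12L\preceq N\sum_{e\in E_i}L_e\preceq2L$ for every $i$.
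\item $N\sum_{e\in E_i}A_e\preceq9L$ for every $i$.
\item $\tr(L^+L_{xy})\le1/N$ for any two core pins $x,y$ of a bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
For a family $\SSS$ of parts of the current partition, let $g(\SSS)=f(\bigcup\SSS)-\sum_{P\in\SSS}f(P)$. Let $\psi(s)=s-s^{2/3}$. As the next piece, we take an inclusion-wise minimal family $\UU$ with $|\UU|\ge2$ and $g(\UU)\ge\rho\psi(|\UU|)$. It exists because the bundle graph is strong. Every non-empty proper subfamily $\SSS$ satisfies $g(\SSS)\le\rho\psi(|\SSS|)$. So if $u=|\UU|$ and $s=|\SSS|\le u/2$, then
\begin{equation}\label{eq:iso}
g(\SSS)\le\rho s\qquad\text{and}\qquad g(\UU)-g(\SSS)-g(\UU\setminus\SSS)\ge\tfrac13\rho s^{2/3},
\end{equation}
where we used $u^{2/3}-(u-s)^{2/3}\le\frac23s^{2/3}$.

The Laplacian of an outer link does not depend on which core pin is its tail, so we postpone that choice. For a matching $\mu$ on $Z_\gamma$, let $L_\mu=\sum_{xy\in\mu}L_{xy}$. Let $D_\gamma$ be the expectation of $L_\mu$ for a uniformly random matching with $N/2$ pairs. We define $L$ as the sum of all $D_\gamma$ and of the Laplacians of all ordinary edges and outer links.

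Let $h$ be a real function on the nodes. It induces a function on $Z_\gamma$ through the nodes of $\UU_\gamma$, with some mean $\bar h$, and
\[h^{\mathsf T}D_\gamma h=\frac{N}{|Z_\gamma|-1}\sum_{x\in Z_\gamma}(h_x-\bar h)^2\ge\frac14\sum_{x\in Z_\gamma}(h_x-\bar h)^2.\]
It follows that for every matching $\mu$ on $Z_\gamma$,
\begin{equation}\label{eq:clique}
L_\mu\preceq8D_\gamma\qquad\text{and}\qquad\frac1{|Z_\gamma|}\sum_{y\in Z_\gamma}\sum_{x\in Z_\gamma}L_{xy}\preceq8D_\gamma,
\end{equation}
since the quadratic forms of both left-hand sides are at most $2\sum_x(h_x-\bar h)^2$.

\begin{claim}
Let $R=10^5/\rho=10^{-5}/N$. For any two nodes $P,P'$ of a piece $\UU$ and every $h$, we have $(h_P-h_{P'})^2\le R\,h^{\mathsf T}Lh$.
\end{claim}

\begin{inproof}
Number the nodes of $\UU$ by $1,\dots,u$ so that $h_1\ge\dots\ge h_u$, and write $[s]=\{1,\dots,s\}$. We define a multigraph $\Gamma$ on these nodes. It contains the ordinary edges and the outer links of $\UU$. In addition, for each $\gamma$ with $\UU_\gamma=\UU$, we sort $Z_\gamma$ by the numbers of the nodes, and join the $i$-th pin from the beginning to the $i$-th pin from the end for all $i\le|Z_\gamma|-3N$. By~\eqref{eq:clique}, the sum $\mathcal E=\sum_{ij\in E(\Gamma)}(h_i-h_j)^2$ is at most $8h^{\mathsf T}Lh$.

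We check that every initial or final segment $\SSS$ spans exactly $g(\SSS)$ edges of $\Gamma$, loops included. This is clear for the contribution of ordinary edges. A bundle with at most $3N$ pins in $\bigcup\UU$ contributes nothing to either number. A bundle with $\UU_\gamma=\UU$ and $a$ pins in $\bigcup\SSS$ contributes $\max\{a-3N,0\}$ to both. Any other bundle has its core inside one node $P_0$. It contributes nothing if $P_0\notin\SSS$, and otherwise it contributes its number of pins in $\bigcup\SSS\setminus P_0$ to both.

By~\eqref{eq:iso}, for $s\le u/2$ the set $[s]$ therefore spans at most $\rho s$ edges and is left by at least $\rho s^{2/3}/3$ edges. Let $n\le u/2$ be a power of two and let $n'=\min\{2n-1,\lfloor u/2\rfloor\}$. Select all edges inside $[n']$, and select $\lceil\rho n^{2/3}/3\rceil$ edges leaving $[n']$ whose ends in $[n']$ are as small as possible. This selects at most $3\rho n$ edges. For $n\le s\le n'$, either all edges leaving $[s]$ are selected, or all selected edges leaving $[n']$ also leave $[s]$. In both cases, at least $\rho n^{2/3}/3$ selected edges leave $[s]$. By the Cauchy--Schwarz inequality,
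\[\tfrac13\rho n^{2/3}(h_n-h_{n'+1})\le\sum_{ij\text{ selected}}|h_i-h_j|\le\sqrt{3\rho n\,\mathcal E}.\]
Thus $h_n-h_{n'+1}\le3\sqrt3\,n^{-1/6}\sqrt{\mathcal E/\rho}$. Summing over $n=1,2,4,\dots$ gives $h_1-h_{\lfloor u/2\rfloor+1}\le48\sqrt{\mathcal E/\rho}$. The same argument for final segments bounds $h_{\lceil u/2\rceil}-h_u$. Hence $(h_1-h_u)^2\le96^2\mathcal E/\rho\le R\,h^{\mathsf T}Lh$.
\end{inproof}

By the claim, the components of the graph with Laplacian $L$ are the pieces. Taking $h=L^+(1_P-1_{P'})$, we see that the Laplacian $L'$ of any edge inside a piece satisfies $\tr(L^+L')\le R$. This proves (d). All our matrices vanish on the kernel of $L$. For the rest of the proof, we restrict them to its orthogonal complement and multiply them on both sides by $L^{-1/2}$. Then $L=I$, and each of $L_e$, $L_{xy}$, $A_e$ has trace at most $R$.

For each bundle, choose independently a uniformly random matching $\mu$ with $N/2$ pairs in $Z_\gamma$, and let $X_\gamma=L_\mu\oplus(8D_\gamma-L_\mu)$. This matrix is positive semidefinite by~\eqref{eq:clique}. Corollary~\ref{cor:MSS} with $\lambda=7$ and $\delta=4NR$ gives an outcome in which $\sum L_\mu$ and $\sum D_\gamma$ differ by at most $0.1$ in operator norm. These matchings, oriented arbitrarily, are the inner links. Choose distinct unmatched core pins as the tails of the outer links. Each bundle then has at most $2N$ links and at least $N$ spare pins. Summing over all links, we have
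\[0.9I\preceq\sum_eL_e\preceq1.1I\qquad\text{and}\qquad\sum_eA_e\preceq8I,\]
the latter by~\eqref{eq:clique}.

Let $Y_e=L_e\oplus A_e$ and $Y=\sum_eY_e$. Starting with a single class, we halve every class $\log N$ times. After $i$ rounds, every class $E$ will satisfy
\begin{equation}\label{eq:halving}
\Bigl\|2^i\sum_{e\in E}Y_e-Y\Bigr\|\le26\sum_{0\le j<i}\sqrt{2^jR}\le63\sqrt{NR}<\frac14
\end{equation}
in operator norm. To halve $E$, pair up as many links as possible within each bundle, and pair every remaining link with a dummy whose matrix is zero. Split each pair $\{e,e'\}$ between the two halves at random, and associate with it the matrix $Y_e\oplus Y_{e'}$ or $Y_{e'}\oplus Y_e$ accordingly. Apply Corollary~\ref{cor:MSS} with $\lambda=9\cdot2^{-i-1}$ and $\delta=4R$. In some outcome, the sum over each half is at most $\frac12\sum_{e\in E}Y_e+13\sqrt{2^{-i}R}\,I$. The two sums add up to $\sum_{e\in E}Y_e$, so the corresponding lower bound holds too. This gives~\eqref{eq:halving} for $i+1$. After the last round, (b) and (c) follow from~\eqref{eq:halving}, and (a) follows from the pairing.
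\end{proof}

Fix the objects given by Lemma~\ref{lem:split} and a piece $\UU$. For a real vector $\zeta$ on the nodes of $\UU$ with sum zero, we define the norm
\[\|\zeta\|=\max_{\emptyset\ne\SSS\subsetneq\UU}\frac{N|\zeta(\SSS)|}{1_\SSS^{\mathsf T}L1_\SSS}.\]
In the next lemma, all flows are on the links of $\UU$. Correcting a flow along a thin spanning tree, as in (iii) and (iv), is the idea behind Goddyn's thin tree conjecture (see~\cite{AO}).

\begin{lemma}\label{lem:norm}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item If a flow $\phi$ is supported on $j$ classes and $|\phi|\le a$, then $\|\partial\phi\|\le2ja$.
\item If $\|\zeta\|\le ja/2$, then any $j$ classes support a flow $\phi$ with $|\phi|\le a$ and $\partial\phi=\zeta$.
\item For every set $E$ of links and every $x\colon E\to[0,1]$, there is $y\colon E\to\{0,1\}$ with $\|\partial(x-y)\|\le2$.
\item Let $\phi$ be a flow, and let $z$ be an integer vector whose sum is divisible by $q$. Then there is an integer vector $z'\equiv z\pmod q$ with sum zero such that $\|z'-\partial\phi\|\le q$.
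\end{enumerate}
\end{lemma}

\begin{proof}
Statements (i) and (ii) follow from Lemma~\ref{lem:split}(b) and the max-flow min-cut theorem. By Lemma~\ref{lem:split}(b), the class $E_1$ contains a spanning tree of $\UU$. Let $F$ be an auxiliary copy of this tree. For (iii), extend $x$ to $F$ so that the boundary is zero, and round the extended flow by integrality. If $y$ is the result on $E$, then $\partial(x-y)$ is the boundary of a flow on $F$ with absolute values at most one, and (i) applies. For (iv), change one entry of $z$ by a multiple of $q$ so that the sum becomes zero, and write $z-\partial\phi$ as the boundary of a flow on $F$. Subtract multiples of $q$ from the values of this flow to bring them into $[-q/2,q/2]$, and use (i).
\end{proof}

Suppose that every vertex has an integer \emph{load} and an integer \emph{target}. We call a set of vertices \emph{correct} if its total load and its total target are congruent, with respect to a fixed modulus.

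\begin{observation}\label{obs:topdown}
Suppose that $V$ is correct and that we treat the pieces from the last to the first. Suppose also that whenever the union of the current piece is correct, we can make all its nodes correct while changing loads only inside this union. Then in the end every vertex is correct.
\end{observation}

\begin{proof}
By induction, just before a piece is treated, all parts of the partition created by merging it are correct.
\end{proof}

As a first application, we obtain the orientation theorem of Thomassen~\cite{Tho} in the linear form due to Lov\'asz, Thomassen, Wu and Zhang~\cite{LTWZ}. Far better constants are known; see~\cite{Jaf}.

\begin{corollary}\label{cor:orient}
Let $c_0=2\cdot10^{11}$ and let $H$ be a $c_0q$-edge-connected multigraph. If $d\colon V(H)\to\ZZ$ satisfies $\sum_vd(v)\equiv|E(H)|\pmod q$, then $H$ has an orientation in which every $v$ has indegree congruent to $d(v)$ modulo $q$.
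\end{corollary}

\begin{proof}
We may delete the loops and adjust $d$. Orient $H$ arbitrarily. It is a strong $N$-bundle graph without bundles, where $N$ is the least power of two with $N\ge4q$. Reversing the support of a $\{0,1\}$-flow $\phi$ subtracts $\partial\phi$ from the indegrees. So by Observation~\ref{obs:topdown}, it suffices to find in each piece a $\{0,1\}$-flow whose boundary is congruent to a given vector $z$ with sum divisible by $q$. Apply Lemma~\ref{lem:norm}(iv) to the constant flow $1/2$. By Lemma~\ref{lem:norm}(ii), the resulting vector $z'$ is the boundary of a flow with values in $[0,1]$. Now use integrality.
\end{proof}

\section{Flexible trees}\label{sec:flexible}

An \emph{assignment} in a bundle graph puts one dart on every ordinary edge and on every pin, so that the darts on the pins of each bundle form a closed multiset. The \emph{load} of a vertex is the total weight on its pins and on the ordinary edges entering it, minus the total weight on the ordinary edges leaving it. The sum of all loads is divisible by $m$. We say that $T$ is \emph{$N$-flexible} if for every strong $N$-bundle graph and every $z\colon V\to\ZZ$ with $z(V)\equiv0$, there is an assignment in which each vertex $v$ has load congruent to $z(v)$.

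We give two sufficient conditions for flexibility, and their proofs have a common scheme. We apply Lemma~\ref{lem:split}, choose an initial assignment, and treat the pieces as in Observation~\ref{obs:topdown}. To \emph{realize} a value $s$ on a link means to change darts so that, modulo $m$, the load of its head increases by $s$ and the load of its tail decreases by $s$. Ordinary edges initially carry the null dart, so the weight of any dart can be realized on them.

In the current piece, we start with a flow $\phi$ of provisional real values. By Lemma~\ref{lem:norm}(iv), there is an integer vector $z'$ with sum zero, congruent at each node to its target minus its load, such that the \emph{error} $\zeta=z'-\partial\phi$ satisfies
\begin{equation}\label{eq:start}
\|\zeta\|\le m.
\end{equation}
Keeping $z'$ fixed, we then replace the provisional values by values which can be realized, in such a way that the error becomes zero.

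Let $S(T)$ consist of $0$ and of the weights $b(s,t)$ with $\deg_Ts=2$. Let $B\ge2$ be an integer. A \emph{$B$-Cantor set of depth $0$} is a pair of consecutive integers. For $j\ge1$, a \emph{$B$-Cantor set of depth $j$} is the union of two $B$-Cantor sets $C',C''$ of depth $j-1$, called its \emph{halves}, such that
\[\min C''-\max C'\ge B^{j-1}\qquad\text{and}\qquad\max C''-\min C'\le B^j.\]
The next lemma is an analogue for flows of the fact, going back to Hall~\cite{Hall}, that a sum of sufficiently thick Cantor sets contains an interval.

\begin{lemma}\label{lem:cantor}
If $S(T)$ contains a $B$-Cantor set of depth $J$ and $B^{J+2}\ge m$, then $T$ is $N$-flexible for every power of two $N\ge256B^4$.
\end{lemma}

\begin{proof}
In the initial assignment all darts are null. Every $s\in S(T)$ can be realized on every link. Indeed, if $s\ne0$ and the link is a pair of pins, we put on it the two darts of a fan, with weight $s$ on the head and weight $m-s$ on the tail. The bundle stays closed.

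Let $q=16B^2$. We use only the links of the current piece which lie in the first $q^2$ classes. For $j=J,J-1,\dots,0$, we give each such link $e$ a $B$-Cantor set $C_e\subseteq S(T)$ of depth $j$, and its provisional value is the mean of $C_e$. We maintain
\begin{equation}\label{eq:cantor}
\|\zeta\|\le q^2B^{j-1}/4.
\end{equation}
For $j=J$, all links get the given set, and~\eqref{eq:cantor} follows from~\eqref{eq:start}.

Let $j\ge1$. The means of the two halves of $C_e$ are $c_e$ and $c_e+g_e$, where $B^{j-1}\le g_e\le B^j$, and the provisional value is $c_e+g_e/2$. By~\eqref{eq:cantor} and Lemma~\ref{lem:norm}(ii), we can make the error zero by changing each value by at most $B^{j-1}/2$. The new values have the form $c_e+g_ex_e$ with $x_e\in[0,1]$.

Let $g'_e$ be $g_e$ rounded up to a multiple of $B^j/q$. Divide the links into at most $q$ groups according to $g'_e$, and apply Lemma~\ref{lem:norm}(iii) to each group to obtain $y_e\in\{0,1\}$. Replace $C_e$ by its half with mean $c_e+g_ey_e$. By Lemma~\ref{lem:norm}(i), the norm of the new error is at most
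\[\bigl\|\partial\bigl(g'(x-y)\bigr)\bigr\|+\bigl\|\partial\bigl((g-g')(x-y)\bigr)\bigr\|\le q\cdot2B^j+2q^2\cdot\frac{B^j}{q}=\frac{q^2B^{j-2}}4.\]
This is~\eqref{eq:cantor} for $j-1$.

When $j=0$, every $C_e$ is a pair $\{s_e,s_e+1\}$. By Lemma~\ref{lem:norm}(ii), the vector $z'$ is the boundary of a flow with values in $[s_e,s_e+1]$. By integrality, these values can be taken in $C_e$, and we realize them.
\end{proof}

For the second condition, consider a path of $T$ which goes from a vertex other than $r_0$ down to a leaf. A \emph{side dart} of a vertex $u$ on this path is a dart from $u$ to a child which is not on the path. The \emph{side weight} of $u$ is the total weight of its side darts.

A \emph{descent} is a sequence $P_1,P_2,\dots$ of such paths, built as follows. The path $P_1$ starts at the child of $r_0$. If all side weights on $P_i$ are zero, the descent ends. Otherwise we choose a vertex of $P_i$ with maximum side weight, called its \emph{pivot}. Among the side darts $(u,u')$ of the pivot we choose one of maximum weight, and $P_{i+1}$ starts at $u'$. The \emph{cost} of the descent is $\sum_i\max_{u\in P_i}\deg_Tu$.

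\begin{lemma}\label{lem:descent}
If $T$ has a descent of cost $w$, then $T$ is $N$-flexible for every power of two $N\ge10^5w$.
\end{lemma}

\begin{proof}
The path $P_1$ has at least two vertices because $m\ge2$. Let $\alpha_0$ be the dart along its last edge towards the leaf, so that $b(\alpha_0)=1$. The \emph{switches} are $\alpha_0$ and the side darts of all pivots. We reserve $8$ classes for each path of the descent and $4000$ classes for each switch. These are fewer than $N$ classes in total.

In the initial assignment, each pair of pins forming a link in a class of a switch $\alpha$ has $\alpha$ on its tail. Thus each switch occurs at most $8000$ times in a bundle. In every bundle, we use spare pins to complete these darts to exactly $8000$ copies of each fan containing a switch. This takes at most $16000w$ spare pins. All other darts are null. On a link in a class of $\alpha$ we can realize $0$ and $b(\alpha)$; for a pair of pins, the latter is done by exchanging their darts. Below we use at most $16w$ further spare pins of each bundle, over all pieces together. So at least $N/2$ spare pins of each bundle remain unused throughout.

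Consider the current piece. For a vertex $u\ne r_0$, let $n(u)$ be the number of vertices in the subtree rooted at $u$. Links in the classes of a path starting at $u$ get the provisional value $n(u)/2$, links in the classes of a switch $\alpha$ get $b(\alpha)/2$, and all other links get $0$. We go through the paths of the descent in order. When we reach a path $u_1u_2\dots u_p$, we will have
\begin{equation}\label{eq:level}
\|\zeta\|\le2n(u_1).
\end{equation}
For $P_1$, this follows from~\eqref{eq:start}, as $n(u_1)=m$. Let $\sigma$ be the maximum side weight on the current path.

\begin{claim}
We can fix the darts on the links in the classes of this path, and on some spare pins, so that the error has norm at most $16+880\sigma$.
\end{claim}

\begin{inproof}
By~\eqref{eq:level} and Lemma~\ref{lem:norm}(ii), we can make the error zero using values in $[0,n(u_1)]$ on these $8$ classes. Round each value down to one of $n(u_2),\dots,n(u_p),0$. Since $n(u_i)-n(u_{i+1})\le1+\sigma$ and $n(u_p)=1$, the error now has norm at most $16(1+\sigma)$.

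On ordinary edges these values can be realized. On a pair of pins with value $n(u_{i+1})$ we use the fan of $u_i$. The dart to $u_{i+1}$ goes on the head, the dart to the parent of $u_i$ goes on the tail, and the side darts go on unused spare pins. A bundle has at most $16$ links in these classes, which gives the bound $16w$ stated above. If the side darts were all in the node of the tail, the loads of the nodes would change exactly as the value prescribes. This is the case for outer links.

For inner links, we must add to the error the effect of moving each side dart $\alpha$ from the tail $y(\alpha)$ to its spare pin $x(\alpha)$. Assume $\sigma>0$, as otherwise there are no side darts. In each bundle $\gamma$, choose the pins $x(\alpha)$ by a uniformly random injection into the unused spare pins, and let
\[X_\gamma=\sum_\alpha\frac{b(\alpha)}{\sigma}L_{x(\alpha)y(\alpha)}.\]
There are at least $N/2\ge|Z_\gamma|/8$ unused spare pins, so each inner link $e$ contributes at most $8A_e$ to $\EE X_\gamma$. By Lemma~\ref{lem:split}(c) and (d), we get $\sum_\gamma\EE X_\gamma\preceq576L/N$ and $\tr(L^+X_\gamma)\le16/N$. Normalizing by $L$ as before and applying Corollary~\ref{cor:MSS}, we find an outcome with $\sum_\gamma X_\gamma\preceq864L/N$. Moving the side darts changes $\zeta(\SSS)$ by at most $\sigma\,1_\SSS^{\mathsf T}(\sum_\gamma X_\gamma)1_\SSS$. So it adds to the error an integer vector with sum zero and norm at most $864\sigma$.
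\end{inproof}

Suppose first that $\sigma\ge1$, so that $\|\zeta\|\le900\sigma$. We take the side darts of the pivot one by one. Let $b$ be the weight of the current one. By Lemma~\ref{lem:norm}(ii), using values in $[0,b]$ on its $4000$ classes, we can cancel the non-negative multiple of $\zeta$ whose norm is $\min\{\|\zeta\|,1000b\}$. By Lemma~\ref{lem:norm}(iii), we can round these values to $0$ and $b$ while adding at most $2b$ to the norm, and we realize the rounded values. The norm of the error is then at most $\max\{\|\zeta\|-998b,\,2b\}$. The weights of the side darts sum to $\sigma$. So after the last of them, the norm is at most twice their largest weight, which is~\eqref{eq:level} for the next path.

If $\sigma=0$, we are at the last path and $\|\zeta\|\le16$. By Lemma~\ref{lem:norm}(ii), we make the error zero using values in $[0,1]$ on the classes of $\alpha_0$. All other contributions to the error are integral. By integrality, the values can be taken in $\{0,1\}$, and we realize them.
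\end{proof}

\section{Completing a labelling}\label{sec:key}

In this section, each vertex $v$ of a multigraph $H$ comes with a multiset $\Sigma(v)$ of darts, which stands for edges labelled earlier. A \emph{completion} is a labelling $\Lambda$ of $H$ such that every multiset $\Sigma(v)+\Lambda(v)$ is rich. With $c_0$ as in Corollary~\ref{cor:orient}, let
\[Q=2m(m+1),\qquad p_1=4c_0m,\qquad p_0=80p_1Q^2,\qquad K=8p_0=O(m^5).\]
Our aim is the following key lemma, which assumes no connectivity.

\begin{lemma}\label{lem:key}
Let $H$ be a multigraph in which all degrees are even. If every vertex $v$ satisfies
\[\deg_Hv\ge4Q(\df\Sigma(v)+M+3K)\qquad\text{and}\qquad b(\Sigma(v))+\tfrac12\deg_Hv\equiv0,\]
then there is a completion.
\end{lemma}

We first show that small defects can be removed. This plays the role of the rainbow structures of~\cite{KTpaths}.

\begin{lemma}\label{lem:absorb}
Let $j\ge0$, and suppose that $\deg_Hv\ge2Q\max\{2m,\ \df\Sigma(v)+j\}$ for every $v$. Then some subgraph of $H$ has a labelling $\Lambda$ such that every $\Sigma(v)+\Lambda(v)$ is closed and contains each dart at least $j$ times.
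\end{lemma}

\begin{proof}
Let $a_v=\lfloor\deg_Hv/2Q\rfloor$. Take a balanced orientation, split each vertex into one vertex for its outgoing edges and one for its incoming edges, and colour the resulting bipartite multigraph equitably with $Q$ colours. In each colour, the indegree and the outdegree of $v$ lie in $\{a_v,a_v+1\}$. By~\eqref{eq:reverse}, we can give each dart $\alpha$ its own $2b(\bar\alpha)$ colours.

At each vertex $v$, we \emph{request} the darts needed to complete $\df\Sigma(v)$ suitable darts to fans, together with $j$ copies of every fan. Each dart is requested at most $a_v$ times. We process the darts $\alpha=(s,t)$ in order of increasing $b(\bar\alpha)$. A request for $\alpha$ at $v$ is served by an unlabelled outgoing edge $vv'$ in one of the colours of $\alpha$. This edge gets $\alpha$ at $v$ and $\bar\alpha$ at $v'$, and we request the other darts of the fan of $t$ at $v'$. These darts come later in the order.

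New requests for $(s,t)$ come only from edges serving darts $(s',s)$ with $s'\ne t$. As $\sum_{s'\ne t}b(s,s')=b(\bar\alpha)-1$, the total number of requests for $\alpha$ at $v$ is at most
\[a_v+(2b(\bar\alpha)-2)(a_v+1)\le2b(\bar\alpha)a_v,\]
where we used $a_v\ge2m$. Hence all requests can be served, and then all multisets are as required.
\end{proof}

Next we treat highly connected multigraphs. The passage to a bipartite subgraph and the use of orientations to fix its degrees follow the earlier work on Theorem~\ref{thm:BT}; see~\cite{BG,Merker}.

\begin{lemma}\label{lem:connected}
Let $H$ be $K$-edge-connected. If $\deg_Hv\ge4Q(\df\Sigma(v)+M)+K$ for every $v$ and $|E(H)|+\sum_vb(\Sigma(v))\equiv0$, then there is a completion.
\end{lemma}

\begin{proof}
We label edges in several steps and add their darts to the multisets $\Sigma(v)$. By~\eqref{eq:reverse}, the number of unlabelled edges plus $\sum_vb(\Sigma(v))$ stays divisible by $m$.

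If $H$ has one vertex, apply Lemma~\ref{lem:absorb} with $j=M$. The remaining loops can be divided into groups of $m$, and we label each group by the edges of $T$. From now on, $H$ has at least two vertices.

Let $(X,Y)$ be a maximum cut. Its edges contain $2p_0$ edge-disjoint spanning trees. By Lemma~\ref{lem:sparse}, they contain a union $H_0$ of $p_0$ edge-disjoint spanning trees with $\deg_{H_0}v\le(\deg_Hv+K)/2$. We make all multisets rich by applying Lemma~\ref{lem:absorb} to $H-E(H_0)$ with $j=M$.

Suppose that the unlabelled edges outside $H_0$ contain a non-empty subgraph of minimum degree at least $2m$. Then we can greedily map $T$ to it so that distinct edges have distinct images, and label these images accordingly. This adds whole fans only. When this is no longer possible, the unlabelled edges outside $H_0$ have an orientation with outdegrees less than $2m$. We label each of them with $\omega$ at its head. Now all defects are less than $2m$, and only $H_0$ is unlabelled.

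By Lemma~\ref{lem:sparse} with $q=6Q$, there is a union $H_1\subseteq H_0$ of $p_1$ edge-disjoint spanning trees with $\deg_{H_1}v\le\deg_{H_0}v/6Q+12p_1Q$. Since $\deg_{H_0}v\ge p_0$, this implies
\begin{equation}\label{eq:room}
\deg_{H_0}v-\deg_{H_1}v\ge2Q(2m+\deg_{H_1}v).
\end{equation}
Take $2c_0m$ edge-disjoint spanning closed trails in $H_1$. Cut half of them into walks of length two with middle vertices in $X$, and the other half into such walks with middle vertices in $Y$. Let $c(v)$ be the number of walks with middle vertex $v$. In each walk, one edge will later get $\bar\omega$ at the middle vertex and $\omega$ at its other end. We add these $c(v)$ darts $\bar\omega$ to $\Sigma(v)$ in advance. By~\eqref{eq:room} and Lemma~\ref{lem:absorb} with $j=0$, we can then make all multisets closed by labelling edges of $H_0-E(H_1)$.

Let $H_2$ be the bipartite multigraph of the edges which are still unlabelled, including both edges of every walk. As $b(\bar\omega)=1$, we have $|E(H_2)|\equiv c(X)+c(Y)$. View the walks with middle vertices in $Y$ as edges on $X$. They form a $c_0m$-edge-connected multigraph with $c(Y)$ edges, and $\sum_{x\in X}(\deg_{H_2}x-c(x))\equiv c(Y)$. By Corollary~\ref{cor:orient}, we can orient them so that each $x\in X$ has indegree congruent to $\deg_{H_2}x-c(x)$. We do the same with $X$ and $Y$ exchanged. In each walk, we label the last edge as announced. All multisets stay closed, and the unlabelled edges now form a bipartite multigraph with all degrees divisible by $m$.

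Colour this multigraph equitably by the edges of $T$, and fix one side of the bipartition of $T$. An edge of colour $st$, with $s$ on that side, gets the dart $(s,t)$ at its end in $X$. This adds whole fans at every vertex, so we have a completion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We use induction on $|V(H)|$. Let $d(A)$ be the number of edges with exactly one end in $A$. As in~\cite{KTpaths}, take an inclusion-wise minimal non-empty set $A\subseteq V(H)$ with $d(A)\le2K$. If $A$ is split into non-empty sets $A_1$ and $A_2$, the number of edges between them is $(d(A_1)+d(A_2)-d(A))/2>K$. So the induced multigraph $H[A]$ is $K$-edge-connected.

The number $d(A)$ is even, so we can pair up the edges leaving $A$. Delete $A$, and join the two outer half-edges of each pair into a new edge. No degree outside $A$ changes. By induction, the resulting multigraph, which may be empty, has a completion. It labels the outer half-edges, and we give the inner half-edges the reverse darts.

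Add these darts to the multisets in $A$, obtaining $\Sigma'$. The two inner half-edges of a pair carry mutually reverse darts, so by~\eqref{eq:reverse},
\[|E(H[A])|+\sum_{v\in A}b(\Sigma'(v))\equiv|E(H[A])|+\frac{d(A)}2+\sum_{v\in A}b(\Sigma(v))=\sum_{v\in A}\Bigl(\frac{\deg_Hv}2+b(\Sigma(v))\Bigr)\equiv0.\]
In $H[A]$, each defect has grown by at most $2K$ and each degree has dropped by at most $2K$. Hence Lemma~\ref{lem:connected} applies to $H[A]$ and $\Sigma'$, and it finishes the completion.
\end{proof}

\section{Proofs of Theorems~\ref{thm:random}, \ref{thm:pw} and~\ref{thm:lower}}\label{sec:final}

We first combine the preceding sections.

\begin{lemma}\label{lem:reduce}
There is a constant $C_1$ such that if $T$ is $N$-flexible, then every $C_1N$-edge-connected graph $G$ with minimum degree at least $C_1(m^9+m^2N)$ and size divisible by $m$ has a $T$-decomposition.
\end{lemma}

\begin{proof}
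Let $k=2\rho=2\cdot10^{10}N$. If $C_1$ is large, Lemma~\ref{lem:sparse} gives $2k+1$ edge-disjoint spanning trees whose union has degree at most $\deg_Gv/2+8k+4$ at every $v$. Orient each tree towards a root. Pair up the first $2k$ trees, take a spanning closed trail in each pair, and let $F$ be the union of these $k$ trails. Choose a subgraph $F'$ of the last tree such that all degrees in $H=G-E(F)-E(F')$ are even. Label each edge of $F'$ with $\omega$ at its head, and let $\Sigma'(v)$ be the resulting multiset at $v$. Its defect is at most one.

A \emph{passage} of a trail through $v$ is a pair of consecutive edges meeting at $v$. For each trail, mark one passage through each vertex. An unmarked passage through $v$ whose edges are both directed to $v$ is a \emph{cherry} with \emph{apex} $v$. Each trail has at most two edges directed away from $v$, so at most three of its passages through $v$ are not cherries. Cherries are edge-disjoint. Replacing each cherry by an edge between its ends turns the trails into $k$ \emph{shortened} closed trails, which still visit all vertices.

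Divide the cherries with apex $v$ into groups of $2N$, leaving fewer than $2N$ of them ungrouped. Since $G$ is simple, the $4N$ ends of the cherries in a group are distinct. We take them as a bundle, so that its pins correspond to the edges of the group. All other edges of $F$ are ordinary. This defines an $N$-bundle graph on $V=V(G)$.

\begin{claim}
This bundle graph is strong.
\end{claim}

\begin{inproof}
Let $\PP$ be a partition with at least two parts. The shortened trails have at least $k|\PP|$ edges between different parts. Each of these which is not a grouped cherry yields its own ordinary edge between different parts, and so contributes one to $f(V)-\sum_{P\in\PP}f(P)$. If $c\le2N$ of them are cherries of one group, then every part misses at least $c$ pins of the corresponding bundle. This bundle therefore contributes at least $\min\{N,c\}\ge c/2$. The total is at least $k|\PP|/2=\rho|\PP|$.
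\end{inproof}

An assignment gives a labelling of $F$ as follows. An ordinary edge with dart $\alpha$ gets $\alpha$ at its tail, and the edge of a pin with dart $\alpha$ gets $\alpha$ at the apex. Let $a(v)$ be the number of pins at $v$ plus the number of ordinary edges entering $v$, so that $a(V)=|E(F)|$. Bundles are closed, so by~\eqref{eq:reverse}, the total weight of the labels of $F$ at $v$ is congruent to $a(v)$ minus the load of $v$. Let
\[z(v)=a(v)+b(\Sigma'(v))+\tfrac12\deg_Hv.\]
Then $z(V)\equiv|E(F)|+|E(F')|+|E(H)|=|E(G)|\equiv0$. By flexibility, we can choose the assignment so that the loads are congruent to $z$.

Let $\Sigma(v)$ be the multiset of all labels of $F$ and $F'$ at $v$. We have $b(\Sigma(v))+\frac12\deg_Hv\equiv0$. At most $6k+4N$ edges of $F$ at $v$ are not in groups with apex $v$, so $\df\Sigma(v)\le6k+4N+1$. Moreover, $\deg_Hv\ge\deg_Gv/2-8k-4$. As $Q(M+K)=O(m^9)$, Lemma~\ref{lem:key} applies when $C_1$ is large. It yields a labelling of $G$ which is rich at every vertex, and Lemma~\ref{lem:inject} gives a $T$-decomposition.
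\end{proof}

In both applications below we have $N=O(m^2)$, so minimum degree $O(m^9)$ is enough.

\begin{proof}[Proof of Theorem~\ref{thm:pw}]
By Lemmas~\ref{lem:descent} and~\ref{lem:reduce}, it suffices to find a descent of cost at most $3\Delta\pw(T)$ and a descent of cost at most $4\Delta\log(2\ell/\Delta)$.

For the first one we use the Strahler number $s(u)$. It is $1$ if $u$ has no children. Otherwise it is the maximum of $s$ over the children of $u$, increased by one if this maximum is attained at least twice. Let each path of the descent always continue to a child with the largest Strahler number. Then $s(u')<s(u)$ for every side dart $(u,u')$, so the descent has at most $s(r_0)$ paths. By induction, $T$ contains a subdivision of the complete binary tree of height $s(r_0)-1$. This tree has pathwidth $\lceil(s(r_0)-1)/2\rceil$, and pathwidth is monotone under minors (see~\cite{Bod}). Hence $s(r_0)\le2\pw(T)+1\le3\pw(T)$.

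For the second one, let each path always continue to a child whose subtree contains the most leaves. Let $\ell_i$ be the number of leaves in the subtree of the first vertex of $P_i$. Then $\ell_{i+1}\le\ell_i/2$, and all degrees on $P_i$ are at most $\ell_i+1\le2\ell_i$. As $\ell\ge\Delta$, the cost is at most
\[\sum_{i\ge0}\min\{\Delta,\,2\ell/2^i\}\le\Delta\bigl(\log(2\ell/\Delta)+3\bigr)\le4\Delta\log(2\ell/\Delta).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Fix an integer $r\ge\max\{100,5/\varepsilon\}$ and let $B=r^5$. If $m<B^2$, then $\kappa(T)=O(B^2)$ for every $T$ by Theorem~\ref{thm:pw}. Otherwise, let $J\ge1$ satisfy $B^{J+1}\le m<B^{J+2}$. We show that for a uniformly random tree $T$ on $n=m+1$ labelled vertices, $S(T)$ contains a $B$-Cantor set of depth $J$ with probability at least $1-5/r$. For such a tree, $\kappa(T)=O(B^4)$ by Lemmas~\ref{lem:cantor} and~\ref{lem:reduce}.

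Let
\[p(j)=\frac{j^{j-1}e^{-j}}{j!}\quad(j\ge1)\qquad\text{and}\qquad u(j)=\frac{j^je^{-j}}{j!}\quad(j\ge0).\]
The numbers $p(j)$ sum to one and form the Borel distribution. The sequence $u$ is decreasing, and Stirling's formula gives $u(j)\le(2\pi j)^{-1/2}$ for $j\ge1$. As $p(j)=u(j)/j$, we also have $\sum_{j>t}p(j)\le t^{-1/2}$ for every positive integer $t$. Let $Z$ be the set of partial sums, including $0$, of an infinite sequence of independent variables with distribution $p$.

As in Joyal's proof of Cayley's formula~\cite{Joy}, choose two independent uniformly random vertices of $T$, and let $v_1\dots v_k$ be the path from the first to the second. Let $n_i$ be the number of vertices in the component of $v_i$ after the edges of this path are deleted. There are $n^n$ trees with two such marks, and $j^{j-1}$ rooted trees on $j$ given vertices. So a sequence $(n_1,\dots,n_k)$ with sum $n$ has probability
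\[\frac{n!}{n^n}\prod_i\frac{n_i^{n_i-1}}{n_i!}=\frac1{u(n)}\prod_ip(n_i).\]
It follows that $\Pr(n\in Z)=u(n)$ for every $n$, and that the partial sums of $(n_i)$ are distributed as $Z\cap[0,n]$ conditioned on $n\in Z$. Suppose that $s$ and $s+1$ are partial sums, where $1\le s\le n-2$. Then the corresponding vertex $v_i$ has degree two and $b(v_i,v_{i-1})=s$, so $s\in S(T)$.

Let $\mathcal A_j$ be the event that there is a $B$-Cantor set $C\subseteq[0,B^j]$ of depth $j$ such that $s,s+1\in Z$ for all $s\in C$. As $0\in S(T)$, it remains to prove that $\Pr(\mathcal A_J\mid n\in Z)\ge1-5/r$.

Let $\tau_j$ be the least element of $Z$ which is at least $2B^j$. The event $\mathcal A_j$ is determined by the steps up to $\tau_j$. Summing over the possible starting points of the step to $\tau_j$, we get
\begin{equation}\label{eq:overshoot}
\Pr\bigl(\tau_j>(2+r^4)B^j\bigr)\le(r^4B^j)^{-1/2}\sum_{0\le s<2B^j}u(s)\le\frac3{r^2}.
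\end{equation}

\begin{claim}
For every $j\ge1$, we have $\Pr(\mathcal A_j)\ge1-4/r$.
\end{claim}

\begin{inproof}
We have $\Pr(\mathcal A_0)=e^{-2}>1/8$. So it is enough to derive the bound for $j+1$ from $\Pr(\mathcal A_j)\ge1/8$. Let $t_1=0$, and let $t_{i+1}$ be the least element of $Z$ which is at least $t_i+2B^j$. By the strong Markov property, the blocks of steps between consecutive $t_i$ are independent and identically distributed. Call $i$ \emph{good} if the translate $Z-t_i$ satisfies $\mathcal A_j$. The probability that fewer than two indices $i\le r$ are good is at most $2(7/8)^{\lfloor r/2\rfloor}\le1/r$. By~\eqref{eq:overshoot}, with probability at least $1-3/r$,
\[t_r+B^j\le\bigl((r-1)(2+r^4)+1\bigr)B^j\le B^{j+1}.\]
In that case, two good indices give two Cantor sets of depth $j$ inside $[0,B^{j+1}]$ which are at distance at least $B^j$. Their union witnesses $\mathcal A_{j+1}$.
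\end{inproof}

Finally, since $u$ is decreasing,
\[\Pr(\mathcal A_J\mid n\in Z)\ge\sum_{s\le n}\Pr(\mathcal A_J,\ \tau_J=s)\,\frac{u(n-s)}{u(n)}\ge\Pr(\mathcal A_J,\ \tau_J\le n).\]
As $n>B^{J+1}\ge(2+r^4)B^J$, the claim and~\eqref{eq:overshoot} show that this is at least $1-5/r$.
\end{proof}

The lower bound refines the counting argument across a small cut from~\cite{KTforests}. The factor $\Delta$ comes from placing many such cuts at one vertex.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $T$ be any tree, let $k=\kappa(T)$, and let $d$ be a corresponding minimum degree. Given an integer $a$, choose a $k$-edge-connected graph $H$ with minimum degree at least $d$ and $|E(H)|+k\equiv a$, for instance a large complete graph minus a matching. Take $md$ disjoint copies of $H$ and a new vertex $v$, and join $v$ to $k$ vertices of each copy. This graph is $k$-edge-connected, has minimum degree at least $d$ and has size divisible by $m$. So it has a $T$-decomposition, and hence a labelling $\Lambda$ which is closed at every vertex. Summing the weights over the vertices of one copy of $H$ and using~\eqref{eq:reverse}, we see that the $k$ darts at $v$ on the edges to this copy have total weight congruent to $a$. Thus the closed multiset $\Lambda(v)$ splits into $k$-tuples, each of weight congruent to $a$.

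If $T=K_{1,\Delta}$, all weights are congruent to $0$ or $1$. Taking $a=\Delta-1$ gives $k\ge\Delta-1$.

Now take the complete binary tree with $2^h-1$ vertices, and obtain $T$ by attaching leaves so that all these vertices have degree $\Delta$. The tree $T$ has at most $\Delta2^h$ leaves, and the paths from the root of the binary tree to the leaves form a path decomposition of width $h$. We have
\[m=(\Delta-1)2^h-(\Delta-2)\ge\Delta2^h/3.\]
For an integer $x$, let $\nu(x)=\sum_{i=0}^{h-1}\operatorname{dist}(2^ix/m,\ZZ)$. This function is subadditive and depends only on $x$ modulo $m$. We have $\nu(0)=0$, $\nu(1)\le2^h/m\le3/\Delta$ and $\nu(\lfloor m/3\rfloor)\ge h/3-1$.

A downward dart of the binary tree has weight $(\Delta-1)2^j-(\Delta-2)$ for some $j<h$. By~\eqref{eq:reverse}, for every dart $\alpha$ of the binary tree, $b(\alpha)/m$ is therefore within $\Delta/m$ of some $\pm2^{j-h}$ modulo one. Hence $\nu(b(\alpha))\le1+2^h\Delta/m\le4$. A fan of size $\Delta$ contains at most three such darts, and its other darts have weight one. The dart in the fan of a leaf has weight $m$. So the average of $\nu(b(\alpha))$ over any fan, and thus over $\Lambda(v)$, is at most $15/\Delta$. Taking $a=\lfloor m/3\rfloor$, we obtain $h/3-1\le15k/\Delta$, as required.
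\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
One direction is Theorem~\ref{thm:pw}. If the maximum degree is unbounded, then $\mathcal T$ contains all stars. If the pathwidth is unbounded, then every tree is a minor of a member of $\mathcal T$, by a theorem of Robertson and Seymour~\cite{RS}. A minor of maximum degree three is a topological minor, so $\mathcal T$ contains all trees of maximum degree three. In both cases, $\kappa$ is unbounded by Theorem~\ref{thm:lower}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AALO}
V.~L. Alev, N.~Anari, L.~C. Lau, and S.~Oveis~Gharan.
\newblock Graph clustering using effective resistance.
\newblock arXiv:1711.06530, 2017.

\bibitem{AS}
N.~Alon and J.~H. Spencer.
\newblock {\em The Probabilistic Method}.
\newblock Wiley, fourth edition, 2016.

\bibitem{AO}
N.~Anari and S.~Oveis~Gharan.
\newblock Effective-resistance-reducing flows, spectrally thin trees, and asymmetric TSP.
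\newblock arXiv:1411.4613, 2014.

\bibitem{BG}
J.~Bar\'at and D.~Gerbner.
\newblock Edge-decomposition of graphs into copies of a tree with four edges.
\newblock {\em Electron. J. Combin.}, 21(1):P1.55, 2014.

\bibitem{BT}
J.~Bar\'at and C.~Thomassen.
\newblock Claw-decompositions and Tutte-orientations.
\newblock {\em J. Graph Theory}, 52(2):135--146, 2006.

\bibitem{BHLMT}
J.~Bensmail, A.~Harutyunyan, T.-N. Le, M.~Merker, and S.~Thomass\'e.
\newblock A proof of the Bar\'at--Thomassen conjecture.
\newblock {\em J. Combin. Theory Ser. B}, 124:39--55, 2017.

\bibitem{BHLT}
J.~Bensmail, A.~Harutyunyan, T.-N. Le, and S.~Thomass\'e.
\newblock Edge-partitioning a graph into paths: beyond the Bar\'at--Thomassen conjecture.
\newblock {\em Combinatorica}, 39(2):239--263, 2019.

\bibitem{Bod}
H.~L. Bodlaender.
\newblock A partial $k$-arboretum of graphs with bounded treewidth.
\newblock {\em Theoret. Comput. Sci.}, 209:1--45, 1998.

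\bibitem{Bow}
M.~Bownik.
\newblock Selector form of Weaver's conjecture and frame sparsification.
\newblock arXiv:2405.18235, 2024.

\bibitem{Bra}
P.~Br\"and\'en.
\newblock Hyperbolic polynomials and the Kadison--Singer problem.
\newblock arXiv:1809.03255, 2018.

\bibitem{Hall}
M.~Hall, Jr.
\newblock On the sum and product of continued fractions.
\newblock {\em Ann. of Math.}, 48:966--993, 1947.

\bibitem{HO}
N.~J.~A. Harvey and N.~Olver.
\newblock Pipage rounding, pessimistic estimators and matrix concentration.
\newblock arXiv:1307.2274, 2013.

\bibitem{Has}
M.~Hasanvand.
\newblock Edge-decompositions of $O(m)$-edge-connected graphs into isomorphic copies of a fixed tree of size $m$.
\newblock arXiv:2205.10871, 2022.

\bibitem{Jaf}
A.~Jafari.
\newblock The modular Nash-Williams theorem.
\newblock arXiv:2610.07034, 2026.

\bibitem{Joy}
A.~Joyal.
\newblock Une th\'eorie combinatoire des s\'eries formelles.
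\newblock {\em Adv. Math.}, 42:1--82, 1981.

\bibitem{KTforests}
T.~Klimo\v{s}ov\'a and S.~Thomass\'e.
\newblock Edge-decomposing graphs into coprime forests.
\newblock arXiv:1803.03704, 2018.

\bibitem{KTpaths}
T.~Klimo\v{s}ov\'a and S.~Thomass\'e.
\newblock Edge-partitioning 3-edge-connected graphs into paths.
\newblock arXiv:1907.11600, 2019.

\bibitem{LTWZ}
L.~M. Lov\'asz, C.~Thomassen, Y.~Wu, and C.-Q. Zhang.
\newblock Nowhere-zero 3-flows and modulo $k$-orientations.
\newblock {\em J. Combin. Theory Ser. B}, 103(5):587--598, 2013.

\bibitem{MSS}
A.~W. Marcus, D.~A. Spielman, and N.~Srivastava.
\newblock Interlacing families II: mixed characteristic polynomials and the Kadison--Singer problem.
\newblock {\em Ann. of Math.}, 182:327--350, 2015.

\bibitem{Merker}
M.~Merker.
\newblock Decomposing highly edge-connected graphs into homomorphic copies of a fixed tree.
\newblock {\em J. Combin. Theory Ser. B}, 122:91--108, 2017.

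\bibitem{RS}
N.~Robertson and P.~D. Seymour.
\newblock Graph minors. I. Excluding a forest.
\newblock {\em J. Combin. Theory Ser. B}, 35:39--61, 1983.

\bibitem{Sch}
A.~Schrijver.
\newblock {\em Combinatorial Optimization: Polyhedra and Efficiency}.
\newblock Springer, 2003.

\bibitem{Tho}
C.~Thomassen.
\newblock The weak 3-flow conjecture and the weak circular flow conjecture.
\newblock {\em J. Combin. Theory Ser. B}, 102(2):521--529, 2012.

\end{thebibliography}

\end{document}
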